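\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{NN}[thm]{}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ep}{\epsilon}
\newcommand{\dt}{\delta}
\newcommand{\om}{\omega}
\newcommand{\CA}{$C^*$-algebra}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\cel}{cel}
\DeclareMathOperator{\cer}{cer}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\Det}{Det}

\title{Exponential rank and length of $\cZ$-stable simple \CA s:\\ a direct proof}
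\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a unital simple $\cZ$-stable \CA\ which has a tracial state and on which all quasitraces are traces. We prove that a product $u=\prod_j\exp(ia_j)$, with $a_j\in A$ self-adjoint, is a norm limit of single exponentials $\exp(ih)$ with
$$
\|h\|\le 2\pi+\Big\|\sum_j a_j\Big\|.
$$
For $u$ in the closure of the commutator subgroup one can take $\|h\|\le2\pi$, and this constant is already optimal in $\cZ$. These statements contain H.~Lin's theorem on algebras of rational tracial rank at most one. The proof is short and uses no classification theorem for \CA s or for homomorphisms. Its main tools are strict comparison and Bott periodicity.
\end{abstract}

\section{Introduction}

In a unital \CA\ $A$, the unitaries that can be joined to $1$ form the group $U_0(A)$ generated by the exponentials $\exp(ih)$, $h=h^*$. Two questions arise for $u\in U_0(A)$. Is one exponential enough to approximate $u$? If so, how large must the exponent be? These are questions about the exponential rank and the exponential length of $A$, which were introduced by Phillips and Ringrose (see \cite{Ri} and \cite{Ph-len}).

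We recall some answers. One exponential with $\|h\|\le\pi$ is enough in purely infinite simple \CA s (\cite{Ph-pi}), and more generally in real rank zero (\cite{Ln-rr0}). One exponential is also enough in simple AH-algebras without dimension growth (\cite{Ph-red}) and in simple \CA s of tracial rank at most one (\cite{Ln-tr1}), but there the traces may force $\|h\|$ to be large (\cite{Ph-len}). In \cite[Theorems 3.10 and 4.6]{Ln}, Lin treated unital separable simple $\cZ$-stable \CA s $A$ of rational tracial rank at most one. He showed that for every $u\in U_0(A)$ and $\ep>0$ there is a self-adjoint $h\in A$ with
\begin{equation}\label{int}
\|u-\exp(ih)\|<\ep,
\end{equation}
and that one can have $\|h\|\le2\pi$ if $u$ belongs to $CU(A)$, the closure of the commutator subgroup. He also showed that $2\pi$ cannot be lowered. Related lower bounds are in \cite{PW} and \cite{LLV}.

Lin builds an exponential with the invariants of $u$ and then proves that the two are approximately unitarily equivalent. This takes existence, uniqueness and homotopy theorems for algebras of tracial rank one, a calculation of Bott elements, and a passage from $A\otimes\mathrm{UHF}$ to $A\otimes\cZ$. For nuclear $A$, the uniqueness step can now be replaced by the classification of embeddings in \cite{CGSTW}. Recently Elliott, Li and Niu \cite[Section 11]{ELN} obtained \eqref{int}, with $\|h\|\le2\pi$, in simple exact monotracial algebras with stable rank one and strict comparison. They too use a classification of embeddings, which rests on $KK$-theory and on Szab\'o's uniqueness theorem.

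In this paper we give a proof that needs none of these results. It applies to every unital simple $\cZ$-stable \CA\ which has a tracial state and whose quasitraces are traces. It also gives a bound that is independent of $\ep$: if $u=\prod_j\exp(ia_j)$, then \eqref{int} holds with
$$
\|h\|\le2\pi+\Big\|\sum_ja_j\Big\|.
$$
In a product of commutators the exponents cancel, so both parts of Lin's theorem follow at once.

There are two steps. We first find a logarithm of $u$ up to an error of vanishing trace. Let $z\in\cZ$ be uniformly distributed on $[0,1]$. Then $u\otimes\exp(2\pi iz)$ is a Haar unitary for every trace, so no trace notices the jump of its logarithm. With the branch taking values in $[0,1]$,
\begin{equation}\label{formula}
k=\frac1{2\pi i}\log\big(u\otimes\exp(2\pi iz)\big)-1\otimes z
\end{equation}
has norm at most one and trace zero, and $\exp(2\pi ik)=u\otimes1$ up to such an error. This is the source of the constant $2\pi$. A small variation of the formula prescribes the trace of $k$. In the second step we remove the error. If the trace of $k$ is the determinant of $u$, the error is $K_1$-trivial in the ideal of elements of vanishing trace, and an explicit cyclic shift conjugates it away.

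Several ideas are borrowed. The ideal just mentioned comes from \cite{MS} and \cite{KR}. The plan of solving a problem in the quotient and then comparing lifts through the $K$-theory of the ideal is Schafhauser's (\cite{Sc}; see also \cite{CGSTW}). Lemma \ref{stable} is an elementary stable uniqueness theorem of the kind found in \cite{Ln-st} and \cite{DE}, and shifting along a subdivided path is a device that Phillips used in \cite{Ph-pi}. Lemma \ref{eigen} is an absorption argument in the spirit of \cite{EK}. Logarithms and comparison of projections in the quotient were obtained by tracial partitions of unity in \cite{CETW} and \cite{TC}. What we add is formula \eqref{formula} with its variation, which we have not seen elsewhere, and the reduction of the other steps to short direct arguments.

\section{Notations}

\begin{df}\label{Dlen}
For a unital \CA\ $A$, write $A_{s.a.}$ for the self-adjoint part, $U(A)$ for the unitary group and $U_0(A)$ for its identity component. We let $CU(A)$ be the closure of the commutator subgroup of $U(A)$. It contains the closed commutator subgroup of $U_0(A)$, so our results cover both conventions. For $u\in U_0(A)$, $\cel(u)$ is the infimum of $\sum_j\|h_j\|$ over all factorizations $u=\prod_j\exp(ih_j)$ with $h_j\in A_{s.a.}$. Its suprema over $U_0(A)$ and over $CU(A)\cap U_0(A)$ are $\cel(A)$ and $\cel_{CU}(A)$. We write $\cer(A)\le1+\ep$ if single exponentials are dense in $U_0(A)$. Since unitaries close to $1$ have small logarithms, a limit $u$ of exponentials $\exp(ih)$ with $\|h\|\le L$ has $\cel(u)\le L$.

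The set of tracial states is $T(A)$. Traces are extended to $M_n(A)$ without normalization, and $d_\tau(a)=\lim_n\tau(a^{1/n})$ for $a\ge0$.
\end{df}

\begin{df}\label{Dclass}
Let $\cC$ be the class of unital simple \CA s $A$ such that $A\cong A\otimes\cZ$, $T(A)\ne\emptyset$, and every normalized $2$-quasitrace on $A$ is a trace. The last condition is automatic if $A$ is exact (\cite{Ha}).

A unital simple \CA\ $B$ has tracial rank at most one (\cite{Ln-tr}) if the following holds. Given a finite set $F\subset B$, $\ep>0$ and $0\ne b\in B_+$, there are a projection $p\ne0$ and a subalgebra $I$ with unit $p$, isomorphic to a finite direct sum of matrix algebras over $\C$ or $C([0,1])$, such that $\|[p,x]\|<\ep$ and $\mathrm{dist}(pxp,I)<\ep$ for $x\in F$, and $1-p$ is equivalent to a projection in $\overline{bBb}$. As in \cite{Ln}, $\cA_1$ is the class of unital separable simple $A$ such that $A\otimes Q$ has tracial rank at most one for some infinite dimensional UHF-algebra $Q$.
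\end{df}

\begin{NN}\label{Zfacts}
The Jiang--Su algebra $\cZ$ has a unique tracial state $\tau_\cZ$ and no projections other than $0$ and $1$ (\cite{JS}). In particular, each tracial state of $A\otimes\cZ$ has the form $\tau\otimes\tau_\cZ$. We use three more facts.
\begin{enumerate}
\item[(Z1)] There is $z\in\cZ$ with spectrum $[0,1]$ whose distribution under $\tau_\cZ$ is Lebesgue measure (\cite[Theorem 2.1]{Ro}). We fix such a $z$.
\item[(Z2)] If $A\cong A\otimes\cZ$, there are isomorphisms $\sigma_n:A\otimes\cZ\to A$ with $\sigma_n(a\otimes1)\to a$ for all $a\in A$ (\cite[Lemma 4.4]{Ro}).
\item[(Z3)] (Strict comparison.) Let $A\in\cC$ and $a,b\in M_n(A)_+$, with $d_\tau(a)<d_\tau(b)$ for all $\tau\in T(A)$. Then for each $\dt>0$ there is $x\in\overline{bM_n(A)}$ with $x^*x=(a-\dt)_+$. This is \cite[Theorem 4.5 and Corollary 4.6]{Ro}, where exactness serves only to make quasitraces traces.
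\end{enumerate}
\end{NN}

\begin{NN}\label{Bott}
Let $B$ be a unital \CA\ and $\tau\in T(B)$. For a piecewise smooth path $\gamma:[0,1]\to U(M_n(B))$, the number
$$
\Det_\tau(\gamma)=\frac1{2\pi i}\int_0^1\tau\big(\gamma'(t)\gamma(t)^*\big)\,dt
$$
depends only on the homotopy class of $\gamma$ with fixed endpoints (\cite{HS}). It equals $\sum_j\tau(a_j)$ when $\gamma(t)=\prod_j\exp(2\pi ita_j)$.

We use Bott periodicity in the following form (\cite[Theorem 11.1.2]{RLL}). After adding an identity matrix, every loop of unitaries based at $1$ is homotopic, through based loops, to $\exp(2\pi itp)\exp(-2\pi itq)$ for some projections $p,q$. If $p$ and $q$ are equivalent, this loop becomes null-homotopic after adding another identity matrix.
\end{NN}

\begin{df}\label{Dultra}
Fix a free ultrafilter $\om$ on $\mathbb N$. Limits of sequences indexed by $n$ in Section 3 are taken along $\om$, and terms outside a set in $\om$ are ignored. For $A\in\cC$, let $A_\om\supset A$ be the norm ultrapower. Put $\|x\|_2=\sup_{\tau\in T(A)}\tau(x^*x)^{1/2}$ on $A$, and $\|(x_n)\|_2=\lim\|x_n\|_2$ on $A_\om$. Then
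$$
J=\{x\in A_\om:\|x\|_2=0\}
$$
is a closed ideal. We write $A^\om=A_\om/J$, and $x\equiv y$ for $x-y\in J$. A \emph{limit trace} is a trace of the form $(x_n)\mapsto\lim\tau_n(x_n)$ with $\tau_n\in T(A)$. For self-adjoint $x=(x_n)$, the supremum of $|\tau(x)|$ over limit traces is $\lim\sup_{\tau\in T(A)}|\tau(x_n)|$. Thus the limit traces descend to $A^\om$, where they form a faithful family.

For any ideal $J$ and any unitary $v\in1+J$, the equality $[v]=0$ in $K_1(J)$ means that, for some $r$, a path of unitaries in $1+M_{r+1}(J)$ joins $v\oplus1_r$ to $1$.
\end{df}

\section{Exponential rank}

The first three lemmas show that a $K_1$-trivial error in $J$ can be conjugated away. We begin by allowing a scalar direct summand.

\begin{lem}\label{stable}
Let $J$ be an ideal in a unital \CA\ $B$. Let $u,u'\in U(B)$ satisfy $u^*u'\in1+J$ and $[u^*u']=0$ in $K_1(J)$. For any $\ep>0$ there are a diagonal unitary $\Lambda\in M_n(\C)$, for some $n$, and a unitary $W\in1+M_{n+1}(J)$ such that
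$$
\|W(u\oplus\Lambda)W^*-u'\oplus\Lambda\|<\ep.
$$
\end{lem}

\begin{proof}
Put $\eta=\ep/11$. We may replace $u,u'$ by $u\oplus1_r$, $u'\oplus1_r$, since $1_r$ can be counted as part of $\Lambda$. So we may assume that there are unitaries $u=u_0,u_1,\dots,u_m=u'$ with $u_j-u\in J$ and $\|u_j-u_{j-1}\|\le\eta$.

Choose $\lambda_1,\dots,\lambda_N\in\T$ and $f_1,\dots,f_N\in C(\T)_+$ such that $\sum_if_i^2=1$ and $f_i$ is supported within distance $\eta$ of $\lambda_i$. Let $D=\diag(\lambda_1,\dots,\lambda_N)$, and let $V_j$ be the column with entries $f_1(u_j),\dots,f_N(u_j)$. Then $V_j^*V_j=1$, and $\|DV_j-V_ju_j\|\le\eta$ because $\sum_if_i(\zeta)^2|\lambda_i-\zeta|^2\le\eta^2$ on $\T$. Let $\Lambda$ be the direct sum of $m$ copies of $D$, and put
\begin{gather*}
T=u\oplus\Lambda,\qquad T'=u'\oplus\Lambda,\qquad V=1\oplus V_1\oplus\dots\oplus V_m,\\
E=\diag(u_0,u_1,\dots,u_m),\qquad E'=\diag(u_m,u_1,\dots,u_m).
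\end{gather*}
Let $S$ be the cyclic permutation matrix with $SES^*=\diag(u_m,u_0,\dots,u_{m-1})$. The matrix $V$ is an isometry. Writing $x\approx y$ for $\|x-y\|\le\eta$, we have
$$
TV\approx VE,\qquad V^*T\approx EV^*,\qquad T'V\approx VE',\qquad SE\approx E'S.
$$
(The second relation follows from the first because $T$ and $E$ are unitary.) Let $P=VV^*$ and consider the unitary $W_1=VSV^*+1-P$. We have
$$
VSV^*T\approx VSEV^*\approx VE'SV^*\approx T'VSV^*\quad\text{and}\quad PT\approx VEV^*\approx TP.
$$
Also $T(1-P)=T'(1-P)$, since $1-P$ vanishes on the first coordinate. Hence $\|W_1T-T'W_1\|\le5\eta$.

Applied to the constant sequence $u,\dots,u$, the same construction gives a unitary $W_0$ with $\|W_0T-TW_0\|\le5\eta$. The entries of $W_1-W_0$ lie in $J$, so $W=W_1W_0^*$ is as required.
\end{proof}

To dispose of $\Lambda$, we find its eigenvalues inside $u$. From now on $J$ is the ideal of \ref{Dultra}.

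\begin{lem}\label{eigen}
Let $A\in\cC$ and let $u\in U(A)$ have $\spec(u)=\T$. Let $\lambda\in\T$ and let $C\subset J$ be a separable $C^*$-subalgebra. Then there is $x\in J$ such that
$$
ux=\lambda x,\qquad cx=0\quad\text{and}\quad x^*xc=c\quad\text{for all }c\in C.
$$
\end{lem}

\begin{proof}
Replacing $C$ by $J\cap C^*(u,C)$, we may assume that $Cf(u)\subset C$ for all $f\in C(\T)$. Let $b$ be a strictly positive contraction in $C$, represented by positive contractions $b_n$. Put
$$
\dt_n=\frac1n+\sup_{\tau\in T(A)}\tau(b_n)^{1/2},\qquad e_n=\min\{1,(b_n/\dt_n-1)_+\}.
$$
Then $\dt_n\to0$, $d_\tau(e_n)\le\tau(b_n)/\dt_n\le\dt_n$ and $\|(1-e_n)b_n\|\le2\dt_n$. So $e=(e_n)$ lies in $J$ and acts as a unit on $C$.

Let $\eta>0$. Take a nonzero $f\in C(\T)$, $0\le f\le1$, supported within distance $\eta$ of $\lambda$. As $f(u)\ne0$ and $A$ is simple, there is $\kappa>0$ with $\tau(f(u)^2)\ge3\kappa$ for all $\tau\in T(A)$. Put $y_n=f(u)(1-e_n)f(u)$ and $y=(y_n)$. Note that $by=0$, since $bf(u)\in C$. When $\dt_n<\kappa$ we have
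$$
d_\tau\big((y_n-\kappa)_+\big)\ge\tau(y_n)-\kappa\ge2\kappa-\dt_n>d_\tau(e_n)\quad\text{for all }\tau\in T(A).
$$
By (Z3) there is $x_n\in\overline{(y_n-\kappa)_+A}\subset\overline{f(u)A}$ with $x_n^*x_n=(e_n-1/n)_+$. The contraction $x=(x_n)$ satisfies $x=\min\{1,y/\kappa\}\,x$, and therefore
$$
x^*x=e,\qquad bx=0,\qquad\|ux-\lambda x\|\le\eta.
$$
Since $\eta$ is arbitrary, the usual diagonal argument in an ultrapower (\cite[Lemma 3.1]{KR}) gives a solution of these relations with $\eta=0$. This solution has the stated properties.
\end{proof}

\begin{lem}\label{uniq}
Let $A\in\cC$ and let $u\in U(A)$ have $\spec(u)=\T$. Let $u'\in U(A_\om)$ satisfy $u'\equiv u$ and $[u^*u']=0$ in $K_1(J)$. Then for any $\ep>0$ there is $w\in U(A_\om)$ with $\|wuw^*-u'\|<\ep$.
\end{lem}

\begin{proof}
Take $\Lambda=\diag(\lambda_1,\dots,\lambda_n)$ and $W$ from Lemma \ref{stable}, and put $T=u\oplus\Lambda$, $T'=u'\oplus\Lambda$. Let $C$ be the intersection of $J$ with the \CA\ generated by $u$, $u'$ and the entries of $W$. For $i=1,\dots,n$ in turn, apply Lemma \ref{eigen} to $\lambda_i$ and $C^*(C,x_1,\dots,x_{i-1})$. This gives $x_1,\dots,x_n\in J$ with
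$$
ux_i=\lambda_ix_i,\qquad cx_i=0,\qquad x_i^*x_jc=\dt_{ij}c\qquad(c\in C).
$$
The row $X=(1,x_1,\dots,x_n)$ then satisfies $yX^*Xy'=yy'$ for all $y,y'\in M_{n+1}(C)$. So $\varphi(y)=XyX^*$ defines a $*$-homomorphism $M_{n+1}(C)\to A_\om$. Moreover $uX=XT$, and hence $X^*u=TX^*$. It follows that $u\varphi(y)=\varphi(Ty)$ and $\varphi(y)u=\varphi(yT)$. For the unitary $w=1+\varphi(W-1)$ we obtain
$$
wuw^*-u=\varphi(WTW^*-T).
$$
Since $u'-u=\varphi(T'-T)$, we conclude that $\|wuw^*-u'\|\le\|WTW^*-T'\|<\ep$.
\end{proof}

The next two lemmas show that the $K_1$-condition can be checked on traces.

\begin{lem}\label{proj}
Let $A\in\cC$. If projections $p,q\in M_r(A^\om)$ satisfy $\tau(p)=\tau(q)$ for all limit traces $\tau$, then they are equivalent.
\end{lem}

\begin{proof}
Represent $p$ and $q$ by sequences of positive contractions $a_n,b_n\in M_r(A)$. Let $f(t)=(2t-1)_+$ and $g(t)=\min\{2t,1\}$. Then $gf=f$ on $[0,1]$, and applying $f$ or $g$ to either sequence does not change the projection it represents. Hence
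$$
\dt_n=\frac1n+\sup_{\tau\in T(A)}|\tau(g(a_n))-\tau(f(b_n))|\to0.
$$
Let $s_n\in A$ correspond to $1\otimes(\dt_n-z)_+$ under $A\cong A\otimes\cZ$. When $\dt_n\le1$, we have $d_\tau(s_n)=\dt_n$ and
$$
d_\tau(f(a_n))\le\tau(g(a_n))<\tau(f(b_n))+\dt_n\le d_\tau(f(b_n)\oplus s_n)\quad\text{for all }\tau\in T(A).
$$
By (Z3) there is $x_n\in\overline{(f(b_n)\oplus s_n)M_{r+1}(A)}$ with $x_n^*x_n=(f(a_n)-1/n)_+\oplus0$. The last column of $x_n$ is zero. The entries of the last row are contractions in $\overline{s_nA}$, so their $2$-norms are at most $\dt_n^{1/2}$. The remaining $r\times r$ block $v_n$ satisfies $g(b_n)v_n=v_n$. Thus $(v_n)$ represents $v\in M_r(A^\om)$ with $v^*v=p$ and $qv=v$. The projection $q-vv^*$ is killed by every limit trace, so it is zero.
\end{proof}

Below we identify $A$ with $A\otimes1$ and $z$ with $1\otimes z$ in $A\otimes\cZ$. In $(A\otimes\cZ)_\om$, the symbols $J$ and $\equiv$ refer to the algebra $A\otimes\cZ$.

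\begin{lem}\label{crit}
Let $A\in\cC$ and let $u\in U(A)$ have $\spec(u)=\T$. Suppose that $u\oplus1_r=\prod_{j=1}^m\exp(2\pi ia_j)$ with $r\ge0$ and $a_j\in M_{r+1}(A)_{s.a.}$. Suppose that $k\in(A\otimes\cZ)_\om$ is self-adjoint and
$$
\exp(2\pi ik)\equiv u,\qquad\tau(k)=\sum_j\tau(a_j)\quad\text{for all limit traces }\tau.
$$
Then for any $\ep>0$ there is $h\in A_{s.a.}$ with $\|h\|\le\|k\|$ and $\|u-\exp(2\pi ih)\|<\ep$.
\end{lem}

\begin{proof}
Let $B=A\otimes\cZ\in\cC$ and $v=\exp(-2\pi ik)u\in1+J$. The path
$$
\gamma(t)=\exp\big(-2\pi it(k\oplus0_r)\big)\prod_j\exp(2\pi ita_j)
$$
joins $1$ to $v\oplus1_r$. Its image $\bar\gamma$ in $M_{r+1}(B^\om)$ is a loop, and $\Det_\tau(\bar\gamma)=0$ for every limit trace $\tau$. By \ref{Bott}, after increasing $r$, this loop is homotopic to $\exp(2\pi itp)\exp(-2\pi itq)$, where $\tau(p)=\tau(q)$ for every limit trace. By Lemma \ref{proj}, $p$ and $q$ are equivalent. So, after increasing $r$ again, $\bar\gamma$ is null-homotopic.

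Subdividing the homotopy, we write $\bar\gamma$ as a finite product $\prod_l\exp(ib_l)$ with self-adjoint $b_l\in C_0((0,1),M_{r+1}(B^\om))$. Lifting each $b_l$ gives a loop $\beta$ of unitaries in $M_{r+1}(B_\om)$, based at $1$, with image $\bar\gamma$. Then $\beta^*\gamma$ joins $1$ to $v\oplus1_r$ inside $1+M_{r+1}(J)$. Thus $[v]=0$ in $K_1(J)$.

Lemma \ref{uniq}, with $u'=\exp(2\pi ik)$, gives $w\in U(B_\om)$ with $\|u-\exp(2\pi iw^*kw)\|<\ep$. Represent $w^*kw$ by self-adjoint elements of $B$ of norm at most $\|k\|$. One of them, say $h_0$, satisfies $\|u-\exp(2\pi ih_0)\|<\ep$. By (Z2), we may take $h=\sigma_n(h_0)$ for a large $n$.
\end{proof}

It remains to produce $k$. Fix continuous functions $g_n:\T\to[0,1]$ such that
\begin{equation}\label{gn}
g_n(e^{2\pi it})=t\quad\text{for }0\le t\le1-1/n.
\end{equation}

\begin{lem}\label{log}
Let $A\in\cC$, $u\in U(A)$ and $a\in A_{s.a.}$. There is a self-adjoint $k\in(A\otimes\cZ)_\om$ such that
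$$
\|k\|\le1+\|a\|,\qquad\exp(2\pi ik)\equiv u,\qquad\tau(k)=\tau(a)\quad\text{for all limit traces }\tau.
$$
\end{lem}

\begin{proof}
Put $c_n=\frac1n\sum_{j=1}^nu^jau^{-j}$ and $c=(c_n)$. Then $\|c\|\le\|a\|$ and $\tau(c)=\tau(a)$ for all limit traces. Since $\|[u,c_n]\|\le2\|a\|/n$, the elements $u$, $c$ and $z$ commute with one another. Let
$$
y_n=u\exp(-2\pi ic_n)\otimes\exp(2\pi iz),\qquad y=(y_n),\qquad\ell=(g_n(y_n)).
$$
We have $\tau_\cZ(\exp(2\pi ijz))=0$ for every integer $j\ne0$. So every trace of $A\otimes\cZ$ vanishes on $y_n^j$ for $j\neq0$, that is, it gives $y_n$ the Haar distribution on $\T$. By \eqref{gn},
$$
\exp(2\pi i\ell)\equiv y,\qquad\tau(\ell)=\tfrac12=\tau(z),\qquad\|\ell-g_m(y)\|_2\le m^{-1/2}
$$
for all limit traces $\tau$ and all $m$. The element $\ell$ commutes with $z$. As $c$ commutes with $y$, we have $\|[c,\ell]\|_2\le2\|c\|m^{-1/2}$ for all $m$, so $\ell$ commutes with $c$ modulo $J$. Define
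$$
k=\ell-z+c.
$$
Then $\exp(2\pi ik)\equiv y\exp(-2\pi iz)\exp(2\pi ic)=u$ and $\tau(k)=\tau(a)$. Finally, $\|\ell-z\|\le1$ because $\ell$ and $z$ are positive contractions.
\end{proof}

The following well known fact places the algebras of \cite{Ln} in our class.

\begin{lem}\label{class}
Every $\cZ$-stable \CA\ $A\in\cA_1$ belongs to $\cC$.
\end{lem}

\begin{proof}
Let $B=A\otimes Q$ have tracial rank at most one. For $p$ and $I$ as in \ref{Dclass}, extend a tracial state of $I$ to a state $\psi$ of $pBp$. As $F$ grows and $\ep\to0$, the states $x\mapsto\psi(pxp)$ cluster at a tracial state of $B$. So $T(A)\ne\emptyset$.

A normalized $2$-quasitrace on $A$ extends to matrix algebras and to their inductive limit $B$, and the extension $\sigma$ is norm continuous (\cite[Sections II.2 and II.4]{BH}). Let $x_1,x_2\in B_{s.a.}$ and $x_3=x_1+x_2$. Apply the definition in \ref{Dclass}, taking for $b$ projections of small trace in $1\otimes Q$. We get $p_n$, $I_n$ and self-adjoint $y_{j,n}\in I_n$, with $y_{3,n}=y_{1,n}+y_{2,n}$, such that
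$$
\sigma(1-p_n)\to0\quad\text{and}\quad\|x_j-y_{j,n}-(1-p_n)x_j(1-p_n)\|\to0.
$$
Since $\sigma$ is linear on commutative subalgebras, $\sigma(y_{j,n})\to\sigma(x_j)$. It is also linear on the exact algebra $I_n$ (\cite{Ha}). Hence $\sigma(x_3)=\sigma(x_1)+\sigma(x_2)$.
\end{proof}

\begin{thm}\label{main}
Let $A\in\cC$; for instance, let $A$ be a $\cZ$-stable \CA\ in $\cA_1$. Let $u\in U(A)$, and suppose that
$$
u\oplus1_r=\prod_{j=1}^m\exp(2\pi ia_j)
$$
with $r\ge0$ and $a_j\in M_{r+1}(A)_{s.a.}$. Let $a\in A_{s.a.}$ satisfy $\tau(a)=\sum_j\tau(a_j)$ for all $\tau\in T(A)$. Then for any $\ep>0$ there is $h\in A_{s.a.}$ such that
$$
\|u-\exp(2\pi ih)\|<\ep\quad\text{and}\quad\|h\|\le1+\|a\|.
$$
In particular, $\cer(A)\le1+\ep$.
\end{thm}

\begin{proof}
If $\spec(u)\ne\T$, a continuous branch of the logarithm gives $u=\exp(2\pi ih)$ with $\|h\|\le1$. If $\spec(u)=\T$, apply Lemma \ref{crit} to the element $k$ of Lemma \ref{log}. Every $u\in U_0(A)$ meets the hypothesis with $r=0$ and $a=\sum_ja_j$, which gives the last assertion.
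\end{proof}

\begin{cor}\label{length}
Let $A\in\cC$ and $u\in U_0(A)$. Let $L(u)$ be the infimum of $\|\sum_jh_j\|$ over all factorizations $u=\prod_j\exp(ih_j)$ with $h_j\in A_{s.a.}$. Then
$$
L(u)\le\cel(u)\le L(u)+2\pi.
$$
\end{cor}

\begin{proof}
Use the triangle inequality on the left and Theorem \ref{main} on the right.
\end{proof}

\section{Exponential length in $CU(A)$}

\begin{thm}\label{CU}
Let $A\in\cC$; for instance, let $A$ be a $\cZ$-stable \CA\ in $\cA_1$. For any $u\in CU(A)$ and $\ep>0$ there is $h\in A_{s.a.}$ such that
$$
\|u-\exp(2\pi ih)\|<\ep\quad\text{and}\quad\|h\|<1.
$$
In particular, $\cel_{CU}(A)\le2\pi$.
\end{thm}

\begin{proof}
We may assume that $u$ is a finite product of commutators. For $v,w\in U(A)$, the matrix $vwv^*w^*\oplus1_2$ is the commutator of $\diag(v,v^*,1)$ and $\diag(w,1,w^*)$. These two unitaries lie in $U_0(M_3(A))$, so they are products of exponentials. In their commutator each exponent occurs once with each sign. Thus $u\oplus1_2=\prod_j\exp(2\pi ia_j)$ with $\sum_ja_j=0$. Theorem \ref{main} with $a=0$ gives $h$ with $\|h\|\le1$. To make the inequality strict, multiply $h$ by a number slightly less than $1$.
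\end{proof}

When the trace is unique, the same bound holds on all of $U_0(A)$. For exact algebras this is due to Elliott, Li and Niu \cite[Section 11]{ELN}. It contains \cite[Theorem 4.7]{Ln}, where a scalar factor is allowed and the resulting bound is $3\pi$.

\begin{thm}\label{mono}
Let $A\in\cC$ have a unique tracial state. For any $u\in U_0(A)$ and $\ep>0$ there is $h\in A_{s.a.}$ with $\|h\|\le1$ and $\|u-\exp(2\pi ih)\|<\ep$. In particular, $\cel(A)\le2\pi$.
\end{thm}

\begin{proof}
We may assume that $\spec(u)=\T$. Write $u=\prod_j\exp(2\pi ia_j)$, and let $\tau$ be the unique limit trace of $(A\otimes\cZ)_\om$. The arcs on which \eqref{gn} imposes no condition decrease to the empty set. So $\ell=(g_n(u))$ satisfies $\exp(2\pi i\ell)\equiv u$. Choose $\theta\in[0,1)$ such that
$$
N=\tau(\ell)-\theta-\sum_j\tau(a_j)\in\Z.
$$
The positive contraction $p=(\min\{1,n(\theta-z)_+\})_n$ commutes with $\ell$, has trace $\theta$, and is a projection modulo $J$. Hence $k=\ell-p$ satisfies $\|k\|\le1$, $\exp(2\pi ik)\equiv u$ and $\tau(k)=N+\sum_j\tau(a_j)$. Append the factor $\exp(2\pi iN)=1$ to the factorization of $u$ and apply Lemma \ref{crit}.
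\end{proof}

\begin{cor}\label{JS}
Every unitary in $U_0(\cZ)$ is a norm limit of exponentials $\exp(ih)$ with $h\in\cZ_{s.a.}$ and $\|h\|\le2\pi$.
\end{cor}

\section{Examples}

We close by checking that the estimates cannot be improved within the class considered in \cite{Ln}. Both phenomena are known. For the first, see \cite{PW}, \cite{LLV} and \cite[Section 5]{Ln}; the last of these also has examples with prescribed $K$-theory, which we do not reprove. For the second, see \cite{Ph-len}.

\begin{exm}
The bound in Theorem \ref{CU} is optimal for $\cZ$, which belongs to $\cA_1$. For $m\ge1$ put
$$
k=\frac{(m+1)z^m-1}{m+2},\qquad u=\exp(2\pi ik).
$$
Then $\tau_\cZ(k)=0$ and $\spec(k)=[-\frac1{m+2},\frac m{m+2}]$.

First, $u\in CU(\cZ)$. Indeed, by the Trotter formula, the $x\in\cZ_{s.a.}$ with $\exp(itx)\in CU(\cZ)$ for all real $t$ form a closed real subspace containing every $y-vyv^*$, for $y\in\cZ_{s.a.}$ and $v\in U_0(\cZ)$. A bounded hermitian functional vanishing on this subspace is tracial, and so is a multiple of $\tau_\cZ$. By the Hahn--Banach theorem the subspace contains $k$.

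Now suppose that $\exp(2\pi ih_n)\to u$ with $h_n\in\cZ_{s.a.}$. Since $\spec(k)$ has length less than $1$, there is a branch $f$ of $\frac1{2\pi i}\log$, continuous on an open arc containing $\spec(u)$, with $f(u)=k$. For large $n$ this arc contains the spectrum of $\exp(2\pi ih_n)$. The spectrum of $h_n$ is connected, because $\cZ$ has no nontrivial projections. So $h_n=f(\exp(2\pi ih_n))+j_n$ for an integer $j_n$, and $h_n-j_n\to k$. But $\|k+j\|\ge m/(m+2)$ for every integer $j$. Therefore
$$
\liminf_n\|h_n\|\ge\frac m{m+2},
$$
and the right side tends to $1$ as $m\to\infty$.
\end{exm}

\begin{exm}
The bound in Theorem \ref{main} must depend on $u$. Let $A$ be a unital simple inductive limit of interval algebras with $K_0(A)=\Q$ and two distinct tracial states $\tau_1,\tau_2$ (\cite{Th}). After tensoring with a UHF-algebra, $A$ is a $\cZ$-stable member of $\cA_1$. The two traces agree on $K_0(A)$. Given $R>0$, choose $k\in A_{s.a.}$ with $(\tau_1-\tau_2)(k)=2R+1$, and put $u=\exp(2\pi ik)$.

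If $h\in A_{s.a.}$ and $\|u-\exp(2\pi ih)\|<2$, then $u=\exp(2\pi ih)\exp(2\pi ib)$ for some $b\in A_{s.a.}$ with $\|b\|<1/2$. Applying \ref{Bott} to the loop $\exp(-2\pi itk)\exp(2\pi ith)\exp(2\pi itb)$ gives $(\tau_1-\tau_2)(h+b-k)=0$. Hence $(\tau_1-\tau_2)(h)>2R$, and $\|h\|>R$.
\end{exm}

\end{document}
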